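\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\ve{{\mathbf e}}
\def\vz{{\mathbf z}}
\def\J{{\mathbf J}}
\def\F{{\mathcal F}}
\def\oW{\overline W}
\def\oB{\overline B}
\def\one{{\mathbf 1}}

\begin{document}

\title{Exact On-Off Statistics of the Snapshot Attractor in a Random Dynamical System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling limit of on-off intermittency in the random Zaslavsky map is determined. From the nonlinear error dynamics, we prove that the logarithmic distances of all pairs of particles follow one reflected random walk, through any number of bursts. We then treat arbitrary ensembles, including continuous clouds which never lie in the linear regime. The burst times of the size of the snapshot attractor converge to the record times of a Brownian motion with drift. As a result, laminar phases of length $L$ of order $h^{-2}$ occur at the asymptotic rate $h(2\pi\sigma^2)^{-1/2}L^{-3/2}\exp(-h^2L/2\sigma^2)$, where $h>0$ is the Lyapunov exponent and $\sigma^2$ is the variance per step of the logarithmic stretching. This law has no adjustable constant, and it depends neither on the number of particles nor on the choice of a small threshold.
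\end{abstract}

\maketitle

\section{Introduction}

Yu, Ott, and Chen (YOC) used the random Zaslavsky (RZ) map as a model of particles floating on an irregularly moving fluid \cite{yoc}. All particles feel the same random flow. They gather at one moving point when the largest Lyapunov exponent $h$ is negative, and they spread over a moving fractal, the snapshot attractor, when it is positive. For small positive $h$, the size of this attractor stays near zero for long stretches which are broken by short bursts. The picture of such a signal as a random walk with a reflecting wall, and the scaling laws which it suggests, go back to YOC and to Pikovsky \cite{pik}.

Signals of this kind were later named on-off intermittency \cite{pst}. Heagy, Platt, and Hammel derived the exponent $-3/2$ for the laminar lengths of a driven one-dimensional map \cite{hph}, and random walk models give the form $L^{-3/2}e^{-L/L_s}$ \cite{dy}. Yang and Ding (YD) found numerical evidence of on-off intermittency for the size of an ensemble of logistic maps \cite{yd}.

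Hwang, Kim, Rim, Kim, and Park (HKRKP) argued that the snapshot attractor of the RZ map belongs to this class \cite{source}. They measured its size from a reference particle, linearized the error dynamics (ED), and took all error vectors to be parallel. This gave a random walk for the logarithm of the size. They also observed numerically that the laminar distribution is insensitive to the number of particles. However, their argument applies only while all particles are close together. It does not describe the bursts or fix the amplitude of the distribution. Nor does it cover a continuous cloud which winds around the cylinder, since such a cloud contains distant particles at all times.

Meanwhile, rigorous results have been obtained for two particles and for linear systems. For stochastic flows with $h=0$, Baxendale and Stroock found an infinite invariant measure of the two-point motion \cite{bs}. For stochastic differential equations with a fixed point, Baxendale showed that the stationary measure divided by $h$ converges to such an infinite measure \cite{bax}. Two-point intermittency was proved for affine interval maps by Homburg and Kalle \cite{hk}, and for circle endomorphisms by Goverse, Homburg, and Lamb \cite{ghl}. The latter authors list higher dimensions, dependence on parameters, and finer statistics as open problems. Occupation time laws are known for piecewise linear random interval maps \cite{hy}. Recently Chalhoub, Lamb, and Rasmussen obtained near-critical Brownian limits for products of random matrices, where there is no nonlinear reinjection \cite{clr}. To our knowledge, the laminar distribution of a nonlinear ensemble has not been derived. The obstacle is that different pairs might burst at different times. A cloud could then fail to cross the threshold at all, or fail to stay below it.

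In this paper, we overcome this obstacle for the RZ map, with estimates which are uniform in the ensemble. We prove that, as $h\downarrow0$, the mean number of laminar phases per iteration with length in $dL$ is
\begin{equation}\label{main}
\frac{h}{\sigma\sqrt{2\pi}}\,L^{-3/2}e^{-L/L_s}\,dL,\qquad L_s=\frac{2\sigma^2}{h^2},
\end{equation}
in the integrated sense of Theorem~\ref{t3}. In Sec.~\ref{s2}, we collect the properties of the tangent dynamics. In Sec.~\ref{s3}, the nonlinear ED of every pair is reduced to one reflected random walk (Theorem~\ref{t1}). In Sec.~\ref{s4}, we show that the pairs burst together, obtain the scaling limit on both sides of the transition (Theorem~\ref{t2}), and derive Eq.~(\ref{main}). Section~\ref{s5} contains a summary and the limits of our results.

\section{Properties of the Random Zaslavsky Map}\label{s2}

The RZ map is
\begin{equation}
x_{n+1}=x_n+fy_n \bmod 2\pi,\qquad y_{n+1}=gy_n+k\sin(x_{n+1}+\xi_n),
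\end{equation}
with $f=(1-e^{-\alpha})/\alpha$ and $g=e^{-\alpha}$. We fix any $k>0$ and take the $\xi_n$ independent and uniform on $[0,2\pi)$. The history $\xi_0,\dots,\xi_{n-1}$ is denoted by $\F_n$. In the variables $\vz=(q,p)=(x+fy,fy)$, with $K=kf$, the map and its Jacobian are
\begin{equation}
p_{n+1}=gp_n+K\sin\phi_n,\quad q_{n+1}=q_n+p_{n+1},\qquad
\J(\phi)=\begin{pmatrix}1+K\cos\phi&g\\ K\cos\phi&g\end{pmatrix},
\end{equation}
where $\phi_n=q_n+\xi_n$ and $\det\J=g$. Along every orbit, $\phi_n$ is uniform and independent of $\F_n$. We write $\J^{(n)}$ for a product of $n$ independent Jacobians.

Let us choose a reference orbit $\vz^*_n$, with phases $\phi_n^*$, and a unit tangent vector $\theta_0^*$. Its direction at time $n$ is $\theta_n^*$. Its logarithmic stretching and the running maximum of the latter are
\begin{equation}
W_n=\ln|\J(\phi^*_{n-1})\cdots\J(\phi^*_0)\theta_0^*|,\qquad \oW_n=\max_{0\le j\le n}W_j .
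\end{equation}

The image of any direction other than the $p$ axis moves continuously and nontrivially with $\phi$, and the $p$ axis is mapped to the direction $(1,1)$. Hence no finite set of directions is invariant. For such matrices the following facts are classical \cite{furst,bl}. The ratio $\E W_n/n$ converges to the largest Lyapunov exponent $h$, uniformly in $\theta_0^*$. The function $h(\alpha)$ is continuous for $\alpha\ge0$. Finally, $h>0$ if the matrices have determinant one and generate an unbounded group.

Since $\J(0)$ has an eigenvalue larger than one, the last fact gives $h(0)>0$. For large $\alpha$ we have $K+g\le1/2$ and $K^2>4g$. The cone of tangent vectors with $|\delta p|\le|\delta q|$ is then invariant, and
\[
h\le\E\ln(1+g+K\cos\phi)=\ln\tfrac12\Big[1+g+\sqrt{(1+g)^2-K^2}\Big]<0 .
\]
Thus a transition exists for every $k$. We fix any zero $\alpha_c$ of $h$. For $k=0.5$, the numerical value reported earlier is $\alpha_c\simeq0.31$ \cite{source}.

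From now on, $\alpha$ lies in a sufficiently small neighborhood of $\alpha_c$. All particles lie in a strip $|p|\le p_0$ with a fixed $p_0>k/\alpha_c$, which is mapped into itself. The positive constants $c,C$, and those implied by $O(\cdot)$, may change from line to line. They do not depend on $\alpha$, on time, on initial positions, or on the ensemble.

We next recall Le Page's contraction argument \cite{lp}. For the metric $d(\theta,\theta')=|\sin\angle(\theta,\theta')|$ on directions, represented by unit vectors,
\[
\frac{d(\J^{(j)}\theta,\J^{(j)}\theta')}{d(\theta,\theta')}=\frac{g^j}{|\J^{(j)}\theta|\,|\J^{(j)}\theta'|}.
\]
At $\alpha_c$ the mean logarithm of this ratio is $-j\alpha_c+o(j)$, uniformly in the directions. So for some $j$ it is below $-1$ for all $\alpha$ near $\alpha_c$. The logarithm is bounded, and therefore the mean $b$-th power of the ratio is uniformly below one for every sufficiently small $b\in(0,1)$. We fix such a $b$. Iteration gives
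\begin{equation}\label{contr}
\E\, d(\J^{(j)}\theta,\J^{(j)}\theta')^b\le Ce^{-cj}d(\theta,\theta')^b .
\end{equation}

Let $Q$ be the transition operator of the direction. By Eq.~(\ref{contr}), $Q$ has a unique stationary law $\nu$, and $Q^j\varphi\to\nu(\varphi)$ exponentially in the $b$-H\"older norm, uniformly in $\alpha$. For $\varphi(\theta)=\E\ln|\J\theta|$ we have $\nu(\varphi)=h$. The function $\chi=\sum_{j\ge0}(Q^j\varphi-h)$ is thus uniformly $b$-H\"older and continuous in $(\alpha,\theta)$. Moreover,
\[
\eta(\phi,\theta)=\ln|\J(\phi)\theta|+\chi(\J(\phi)\theta)-\chi(\theta)-h
\]
has zero mean over $\phi$. Here and below, a nonzero vector used as an argument of $d$, $\chi$, or $\eta$ stands for its direction. It follows that
\begin{equation}\label{W}
W_n=M_n^*+nh+O(1),\qquad M_n^*=\sum_{j<n}\eta(\phi_j^*,\theta_j^*),
\end{equation}
where $M^*$ is a martingale with bounded increments.

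We define $\sigma^2=\nu(\E\eta^2)$, evaluated at $\alpha_c$. This is the limit of $\mathrm{Var}(W_n)/n$ at $\alpha_c$. If it were zero, $\eta$ would vanish for all $\phi$ on the support of $\nu$, which is an invariant and hence infinite set. Then $|\J(0)^j\theta|$ would be bounded in $j$ for infinitely many directions. This is impossible, so $\sigma>0$.

Now let $\alpha_n\to\alpha_c$ with $\sqrt n\,h(\alpha_n)\to\beta\in\mathbb R$. By the uniform mixing of $Q$ and continuity in $\alpha$, the time average of the conditional variances of $M^*$ tends to $\sigma^2$ in probability. The martingale invariance principle \cite{ek} gives, for any sequence of initial directions,
\begin{equation}\label{fclt}
n^{-1/2}W_{\lfloor nt\rfloor}\Rightarrow B_t ,
\end{equation}
where $B$ is Brownian motion with drift $\beta$ and variance $\sigma^2$ per unit time. Its running maximum is denoted by $\oB_t$. The linear limit (\ref{fclt}) is not new; see Refs.~\cite{lp,clr}.

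\section{Synchronization of two particles}\label{s3}

\subsection{Error dynamics of two particles}\label{s3a}

The difference $\ve_n=(u_n,v_n)=\vz_n'-\vz_n$ of two distinct particles obeys
\begin{equation}\label{ed}
v_{n+1}=gv_n+2K\cos(\phi_n+u_n/2)\sin(u_n/2),\qquad u_{n+1}=u_n+v_{n+1}\bmod2\pi .
\end{equation}
We represent $u$ in $(-\pi,\pi]$. The ED is a Markov chain on $\Gamma=\{\ve\ne0:|v|\le2p_0\}$. Its transition operator $P$ preserves joint continuity in $(\alpha,\ve)$. Since the map and its inverse have bounded derivatives,
\begin{equation}\label{lip}
c|\ve_n|\le|\ve_{n+1}|\le C|\ve_n|,\qquad \ve_{n+1}=\J(\phi_n)\ve_n+O(|\ve_n|^2).
\end{equation}
We will also use
\begin{equation}\label{obs}
\E[v_{n+1}^2|\F_n]=g^2v_n^2+2K^2\sin^2(u_n/2)\ge c|\ve_n|^2 .
\end{equation}

Let us first examine the global structure. A point is \emph{accessible} from $\ve$ if each of its neighborhoods is reached with positive probability. By continuity this relation is transitive. The kick $\zeta=v_{n+1}-gv_n$ can take any value with $|\zeta|\le2K|\sin(u_n/2)|$, and it changes $\bar u=u+gv/(1-g)$ by $\zeta/(1-g)$. With zero kicks, the orbit converges to $(\bar u,0)$.

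From any $\ve\ne0$, zero kicks lead to a state with $u\neq0$, and one more kick can make $\bar u\ne0$. So the set of $u\ne0$ for which $(u,0)$ is accessible from $\ve$ is nonempty. It is closed in the punctured circle, and the freedom in the kick makes it open. Therefore \emph{every point $(u,0)$ is accessible from every point of $\Gamma$.}

Next we consider the neighborhood of $\ve=0$. As in Ref.~\cite{bs}, we use a small power and a corrected logarithm of the distance. Put $w=|\ve|^b$. By Eq.~(\ref{fclt}) and $\sigma>0$, we have $\inf_\theta\E|\J^{(j)}\theta|^b\to\infty$ at $\alpha_c$. By Eq.~(\ref{lip}) and continuity in $\alpha$, there are $j_1$ and $\delta>0$ such that $P^{j_1}w\ge2w$ for $|\ve|\le\delta$. Hence $\bar w=\sum_{j<j_1}P^jw$ satisfies
\begin{equation}\label{wbar}
0\le\bar w\le Cw,\qquad P\bar w-\bar w\ge w-C\one_{|\ve|>\delta}.
\end{equation}
Let $V=\ln|\ve|+\chi(\ve)$, with the second term cut off continuously between $|\ve|=1$ and $|\ve|=2$. Equation (\ref{lip}) gives
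\begin{equation}\label{V}
V(\ve_{n+1})-V(\ve_n)=h+\eta(\phi_n,\ve_n)+O(w(\ve_n)).
\end{equation}

We now modify $V$ so that the nonlinearity always pushes it \emph{downward}. For a large constant $C_1$, the function $H_0=V-C_1\bar w$ satisfies $h+H_0-PH_0\ge w$ on $|\ve|\le\delta$. Put $H=\min(H_0,-C_2)$, where $-C_2$ lies below all values of $H_0$ on $|\ve|\ge\delta$. Let $\psi=h+H-PH$.

At $\alpha_c$ we have $\psi\ge0$ everywhere. Indeed, $PH\le\min(PH_0,-C_2)\le H$ on $|\ve|\le\delta$, and $PH\le-C_2=H$ elsewhere. In addition, $H=H_0$ near the origin. So $w\le\psi\le Cw$ in a fixed punctured neighborhood of the origin, for all $\alpha$ under consideration. Define
\[
X=\frac1{j_2}\sum_{j<j_2}(P^jH-jh),\qquad \Psi=h+X-PX=\frac1{j_2}\sum_{j<j_2}P^j\psi .
\]
At $\alpha_c$, accessibility shows that each $\ve$ has some $j$ with $P^j\psi(\ve)>0$. By compactness away from the origin, we can choose $j_2$ so that $\Psi>0$ on all of $\Gamma$. In a smaller neighborhood of the origin, the bounds on $\psi$ give $w/j_2\le\Psi\le Cw$ for all $\alpha$. On the compact remainder of $\Gamma$, positivity persists for $\alpha$ near $\alpha_c$ by continuity. Finally, $P^jH-jh-H=-\sum_{i<j}P^i\psi=O(w)$. We have proved the following.

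\begin{lemma}\label{l1}
There are functions $X$ and $\Psi$, continuous in $(\alpha,\ve)$, such that on all of $\Gamma$
\[
X=V+O(w),\qquad PX-X=h-\Psi,\qquad cw\le\Psi\le Cw .
\]
\end{lemma}

\subsection{Reflected random walk and on-off intermittency}\label{s3b}

Write $X_j=X(\ve_j)$. By Lemma~\ref{l1},
\begin{equation}\label{doob}
X_j=Y_j-A_j,\qquad Y_j=X_0+M_j+jh,\qquad A_j=\sum_{i<j}\Psi(\ve_i),
\end{equation}
where $M$ is a martingale with bounded increments. By Eq.~(\ref{V}), these increments are $\Delta M_j=\eta(\phi_j,\ve_j)+O(w(\ve_j))$.

Equation (\ref{doob}) is an approximate form of Skorokhod's reflection problem. Let $j\le n$ and $n\ge2$. Since $X\le C$ and $A$ increases, $A_j\ge Y_i-C$ for all $i\le j$. Conversely, let $i<j$ be the last time with $w(\ve_i)>1/n$. Then $A_j\le A_i+C$ and $A_i=Y_i-X_i\le Y_i+C\ln n$. If there is no such time, $A_j\le C$. Thus, for every realization,
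\begin{equation}\label{sko}
\Big|A_j-\max_{i\le j}Y_i^+\Big|\le C\ln n ,
\end{equation}
where $a^+=\max(a,0)$. Doob's inequality now gives, for every initial pair,
\begin{equation}\label{green}
\E\sum_{j<n}|\ve_j|^b\le C\,\E A_n\le Cr_n^2,\qquad r_n=(\sqrt n+nh^+)^{1/2}.
\end{equation}

It remains to compare $M$ with the martingale $M^*$ of the reference orbit. This requires control of the alignment of error vectors, which HKRKP argued for heuristically. Put
\[
d_j=d(\ve_j,\theta_j^*)^b,\qquad \rho_j=|\ve_j|^b+|\vz_j-\vz_j^*|^b .
\]
Since $|\phi_j-\phi_j^*|\le|\vz_j-\vz_j^*|$ on the circle and $\eta$ is $b$-H\"older,
\[
|\Delta M_j-\Delta M_j^*|\le C(d_j+\rho_j),\qquad d(\ve_{j+1},\J(\phi_j^*)\ve_j)^b\le C\rho_j .
\]
Both bounds are trivial when $\rho_j$ is not small.

Consider the metric $\hat d(\theta,\theta')=\sum_{i\ge0}\E\,d(\J^{(i)}\theta,\J^{(i)}\theta')^b$. It is at most $Cd^b$ by Eq.~(\ref{contr}), and one linear step lowers its mean by exactly $d^b$. For $\hat d_j=\hat d(\ve_j,\theta_j^*)$, the triangle inequality gives
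\[
\E[\hat d_{j+1}|\F_j]\le\hat d_j-d_j+C\rho_j .
\]
We sum this between bounded stopping times $s\le\tau$. Since $\hat d_j$, $d_j$, and $\rho_j$ are bounded,
\begin{equation}\label{qv}
\E\sum_{s\le j<\tau}(\Delta M_j-\Delta M_j^*)^2\le C+C\,\E\sum_{s\le j<\tau}\rho_j .
\end{equation}
Equation (\ref{green}) applies to both terms of $\rho_j$; the second vanishes if $\vz_0=\vz_0^*$. By Doob's inequality, $\E\max_{j\le n}|M_j-M_j^*|^2\le Cr_n^2$. We combine this with Eqs.~(\ref{W}), (\ref{doob}), and (\ref{sko}), using $X=\ln|\ve|+O(1)$ and $\ln n\le Cr_n$. The result is as follows.

\begin{theorem}\label{t1}
For every pair of distinct particles, every reference orbit, and $0\le j\le n$,
\begin{align}
\big|\ln|\ve_j|-W_j+\max(\oW_j,-\ln|\ve_0|)\big|&\le\mathcal E_n,\label{t1a}\\
\big|A_j-(\oW_j+\ln|\ve_0|)^+\big|&\le\mathcal E_n,\label{t1b}
\end{align}
where the random error $\mathcal E_n$ of the pair satisfies $\E\mathcal E_n^2\le Cr_n^2$.
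\end{theorem}

For $h=O(n^{-1/2})$ the error is of order $n^{1/4}$, while the walk itself is of order $n^{1/2}$. The walk $W$ is the same for all pairs.

\subsection{Accumulated separation}\label{s3c}

We now replace the auxiliary quantity $A_j$ by the observable $\sum_{i<j}(y_i'-y_i)^2=\sum_{i<j}v_i^2/f^2$. Put $w'=|\ve|^{b/2}$. The preceding arguments also hold with the exponent $b/2$, so Eq.~(\ref{green}) holds for $w'$.

Let us first take $\alpha=\alpha_c$. Near $(\pi,0)$, two successive small kicks have a joint density which is bounded below. They determine $\ve_2$ through an affine map of determinant one. Hence $P^2(\ve,\cdot)$ dominates a multiple of Lebesgue measure on a fixed open set, for all $\ve$ near $(\pi,0)$. By accessibility and continuity, the chain is irreducible and compact subsets of $\Gamma$ are petite, in the terminology of Ref.~\cite{mt}.

For large $C_1$, the process $(V+C_1\bar w)(\ve_j)$, stopped when $|\ve_j|>\delta$, is a submartingale which is bounded above. Its drift before stopping is at least $w(\ve_j)$. It therefore converges to a finite limit, and these drifts have a finite sum. If it were never stopped, we would have $\ve_j\to0$ and $V(\ve_j)\to-\infty$, a contradiction. Thus the compact set $|\ve|\ge\delta$ is reached almost surely from every point. An irreducible chain which reaches a petite set almost surely from every point is Harris recurrent, and its $\sigma$-finite invariant measure $m$ is unique up to a factor \cite{mt}.

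The measures $n^{-1/2}\sum_{j<n}P^j(\ve,\cdot)$ give bounded mass to $w'$ by Eq.~(\ref{green}). The mass which they give to $\Psi$ stays away from zero by Eqs.~(\ref{fclt}) and (\ref{t1b}). Since $\Psi/w'\to0$ at the origin, any vague limit point is nonzero. It is also invariant, because $P$ preserves the space $C_c(\Gamma)$ of continuous functions with compact support. Therefore $m(w')<\infty$, and we may define
\begin{equation}\label{kappa}
\kappa=\frac{m(v^2/f^2)}{m(\Psi)}\quad\text{at }\alpha_c .
\end{equation}
This constant is finite, and it is positive by Eq.~(\ref{obs}) and invariance.

We next use the standard duality between invariant measures and coboundaries. Let $\mathcal B$ be the Banach space of continuous $\varphi$ with $\varphi/w'\to0$ at the origin, with norm $\sup|\varphi|/w'$. Take $\varphi_0=\pm(v^2/f^2-\kappa\Psi)$. We claim that $\varphi_0$ lies in the closure of the convex cone
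\[
\{PG-G-\varphi:\ G\in C_c(\Gamma),\ 0\le\varphi\in\mathcal B\}.
\]
Otherwise the Hahn--Banach theorem gives a continuous functional which is nonpositive on the cone and positive at $\varphi_0$. By the Riesz theorem it is a positive invariant measure, hence a multiple of $m$. This contradicts $m(\varphi_0)=0$.

Thus for each $\gamma>0$ there is $G\in C_c(\Gamma)$ with
\[
\varphi_0\le PG-G+\gamma w' .
\]
Both $\varphi_0$ and $PG$ depend continuously on $\alpha$ in $\mathcal B$. So the inequality holds with $2\gamma$ in a neighborhood of $\alpha_c$. Along the chain, the sum of $PG-G$ is a bounded term plus a martingale whose squared increments are at most $C_\gamma w(\ve_j)$. We apply Eq.~(\ref{green}) to $w$ and $w'$, use both signs of $\varphi_0$ and Eq.~(\ref{t1b}), and rename $\gamma$. This proves the next estimate.

\begin{lemma}\label{l2}
For each $\gamma>0$ there are a neighborhood of $\alpha_c$ and a constant $C_\gamma$ such that, for every pair and every $n$,
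\[
\E\max_{j\le n}\Big|\sum_{i<j}(y_i'-y_i)^2-\kappa(\oW_j+\ln|\ve_0|)^+\Big|\le\gamma r_n^2+C_\gamma r_n .
\]
\end{lemma}

\section{Synchronization of an Ensemble of Particles}\label{s4}

We call any probability measure $\mu$ on pairs of distinct initial points in the strip an \emph{ensemble}. Its size is defined by
\begin{equation}
S_n^2=\int(y_n'-y_n)^2\,d\mu .
\end{equation}
If $\mu$ is uniform on all pairs of $N$ particles, $S_n^2$ is $2N/(N-1)$ times the squared size of YOC. If it is uniform on the pairs which contain a reference particle, $S_n^2$ is $N/(N-1)$ times the squared size of HKRKP. If $\mu$ is the product of a nonatomic distribution with itself, $S_n^2$ is twice the variance of $y$ in a continuous cloud.

Given a threshold $\epsilon>0$, a \emph{burst} is a time $j$ with $S_j>\epsilon$. A \emph{laminar phase} is a maximal run of times without a burst.

\subsection{Laminar phases and bursts}\label{s4a}

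We first show that the ensemble is quiet when $W$ is far below its maximum. If $\oW_j-W_j\ge a$ and $j\le n$, Eq.~(\ref{t1a}) gives $|\ve_j|^2\le e^{-a}$ for every pair with $\mathcal E_n\le a/2$. By Chebyshev's inequality and integration over $\mu$,
\begin{equation}\label{quiet}
\E\max\{S_j^2:\ j\le n,\ \oW_j-W_j\ge a\}\le C(e^{-a}+r_n^2/a^2),
\end{equation}
where an empty maximum is zero. Distant particles may be present at these times, but their total weight is small.

The converse is the main step. We will show that $\oW$ cannot grow appreciably without a burst of the whole ensemble. Choose $\Lambda\ge0$ so that
\[
\mathcal G=\{|\ve_0|\ge e^{-\Lambda}\}\quad\text{satisfies}\quad\mu(\mathcal G)\ge1/2 .
\]
Fix integers $0\le s\le n$. On the event $\oW_s\ge\Lambda$, let $\tau$ be the first burst in $[s,n]$, or $n$ if there is none. Off this event put $\tau=s$. We write
\[
\Theta=\E(\oW_\tau-\oW_s),\qquad \langle a_j\rangle=\E\sum_{s\le j<\tau}a_j .
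\]
By Eq.~(\ref{t1b}),
\begin{equation}\label{two}
\langle\Psi(\ve_j)\rangle\le\Theta+Cr_n\ \ \text{for every pair},\qquad
\langle\Psi(\ve_j)\rangle\ge\Theta-Cr_n\ \ \text{for pairs in }\mathcal G .
\end{equation}
Fix one pair $\ve_j$ in $\mathcal G$. Optional stopping in Eq.~(\ref{wbar}) and the second bound in Eq.~(\ref{two}) give
\begin{equation}\label{start}
\Theta\le Cr_n+C\langle\one_{|\ve_j|>\delta}\rangle .
\end{equation}
So it suffices to count the times before $\tau$ at which this pair is separated.

Let $\ve_j'$ be a second pair in $\mathcal G$, with martingale $M'$, and put $D_j=X(\ve_j)-X(\ve_j')$. Its increments are
\[
\Delta D_j=(\Delta M_j-\Delta M_j')-\Psi(\ve_j)+\Psi(\ve_j').
\]
The drift is restoring, because the wider pair is pushed down more strongly. The noise is weak, because both martingales are close to $M^*$. Precisely, we apply Eq.~(\ref{qv}) to both pairs and bound each term of $\rho_j$ by the first inequality in Eq.~(\ref{two}). This gives
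\begin{equation}\label{Dqv}
\langle(\Delta D_j)^2\rangle\le C(\Theta+r_n).
\end{equation}

We exploit these facts by a discrete analogue of Tanaka's formula. Since $\Psi$ is comparable to $e^{bX}$, there is $R_0$ such that $\Psi(\ve_j')\le\Psi(\ve_j)/2$ whenever $D_j\ge R_0$. For $R\ge R_0$, define $\Phi$ by
\[
\Phi(0)=0,\qquad \Phi'(t)=\min\{1,(t/R-1)^+\}.
\]
Then $0\le\Phi(t)\le|t|$, and $\Phi'$ has Lipschitz constant $1/R$. Taylor's formula gives
\[
\E[\Phi(D_{j+1})-\Phi(D_j)|\F_j]\le-\tfrac12\Psi(\ve_j)\one_{D_j\ge2R}+\frac1{2R}\E[(\Delta D_j)^2|\F_j].
\]
On the event $\oW_s\ge\Lambda$, the maximum in Eq.~(\ref{t1a}) equals $\oW_s$ for both pairs. Hence $\E[\Phi(D_s)\one_{\tau>s}]\le Cr_n$. Summing from $s$ to $\tau$ and using Eq.~(\ref{Dqv}), we obtain
\begin{equation}\label{tanaka}
\langle\Psi(\ve_j)\one_{D_j\ge2R}\rangle\le Cr_n+C\Theta/R ,
\end{equation}
with $C$ independent of $R$. Thus one pair is rarely separated while another stays much closer together.

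We must also allow for the fact that $S_j$ measures only the spread in $y$. Let $\hat S_j^2=\int|\ve_j|^2d\mu$ be the full squared size. Equations (\ref{lip}) and (\ref{obs}) give
\[
S_{j+1}^2\le C\hat S_j^2,\qquad \E[S_{j+1}^2|\F_j]\ge c\hat S_j^2 .
\]
So there is a constant $C_3$ such that, whenever $\hat S_j>C_3\epsilon$, the time $j+1$ is a burst with conditional probability at least $c$. At most one $j\in[s,\tau)$ is followed by a burst. Therefore
\begin{equation}\label{except}
\langle\one_{\hat S_j>C_3\epsilon}\rangle\le C .
\end{equation}

If $|\ve_j|>\delta$ and $D_j<2R$, then $|\ve_j'|\ge ce^{-2R}$. Consequently,
\[
\one_{|\ve_j|>\delta}\le\one_{\hat S_j>C_3\epsilon}+C\Psi(\ve_j)\Big[\one_{D_j\ge2R}+e^{4R}|\ve_j'|^2\one_{\hat S_j\le C_3\epsilon}\Big].
\]
We average the second pair over $\mu$ conditioned on $\mathcal G$. The mean of $|\ve_j'|^2$ is at most $2\hat S_j^2$. Equations (\ref{two}), (\ref{start}), (\ref{tanaka}), and (\ref{except}) then yield
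\[
\Theta\le C(1+e^{4R}\epsilon^2)\,r_n+C\big(R^{-1}+e^{4R}\epsilon^2\big)\Theta .
\]
We first choose $R$ large and then $\epsilon_0$ small, so that the last coefficient is at most $1/2$ for $\epsilon\le\epsilon_0$. Since $\Theta$ is finite, we reach the following conclusion.

\begin{lemma}\label{l3}
There is $\epsilon_0>0$, independent of the ensemble, such that for all $0<\epsilon\le\epsilon_0$ and all $\Lambda,s,n$ as above,
\[
\E(\oW_\tau-\oW_s)\le Cr_n .
\]
\end{lemma}

\subsection{Scaling limit of the snapshot attractor}\label{s4b}

Let $\alpha_n\to\alpha_c$ with $\sqrt n\,h(\alpha_n)\to\beta$, and let $\mu_n$ be any sequence of ensembles. On time intervals of length $O(n)$, all our estimates hold with $r_n=O(n^{1/4})$. Fix $0<\epsilon\le\epsilon_0$ and put
\[
Z_n=\{j/n:S_j>\epsilon\},\qquad Z_B=\{t\ge0:B_t=\oB_t\}.
\]
Closed subsets of $[0,\infty)$ carry the compact Fell topology, in which convergence means locally uniform convergence of the distance to the set. It implies convergence of the endpoints of each gap. Let $(B,Z)$ be a subsequential limit in law of the rescaled walk and $Z_n$.

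Taking $a=\gamma\sqrt n$ in Eq.~(\ref{quiet}), we see that, on any bounded rescaled time interval, the probability of a burst at which $\oW_j-W_j\ge\gamma\sqrt n$ tends to zero. As $\gamma>0$ is arbitrary, $Z\subset Z_B$ almost surely.

Suppose next that Lemma~\ref{l3} applies with $\Lambda=\Lambda_n$, where $\Lambda_n/\sqrt n\to\lambda<\infty$. Let $t_1<t_2$ be rational. Consider the event that $\oW$ is at least $\Lambda_n$ at time $nt_1$, and that it grows by $\gamma\sqrt n$ during $[nt_1,nt_2]$ without a burst. By Lemma~\ref{l3} and Markov's inequality, its probability is $O(n^{-1/4})$. Hence, almost surely, $Z$ meets every rational interval with $\oB_{t_2}>\oB_{t_1}>\lambda$. The set $Z_B$ is almost surely the support of $d\oB$, and $Z$ is closed. Therefore
\begin{equation}\label{sets}
Z=Z_B\quad\text{on}\quad\{t:\oB_t>\lambda\}.
\end{equation}

We now assume that the initial distances are not exponentially small on the scale $\sqrt n$:
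\begin{equation}\label{nd}
\mu_n\{|\ve_0|<e^{-\gamma\sqrt n}\}\to0\quad\text{for every }\gamma>0 .
\end{equation}
Every fixed ensemble has this property. We can then take $\lambda=0$. Since $0$ is an accumulation point of $Z_B$, Eq.~(\ref{sets}) gives $Z=Z_B$.

The accumulated size follows by integrating Lemma~\ref{l2} over $\mu_n$. By Eq.~(\ref{nd}), the integral of $(\oW_j+\ln|\ve_0|)^+$ differs from $\oW_j$ by $o(\sqrt n)$ in probability, uniformly for $j=O(n)$. We let $n\to\infty$ and then $\gamma\to0$.

Finally, consider a fixed ensemble of finitely many pairs. Then $\ln S_j$ is within a constant of the largest $\ln|v_j|$. Equation (\ref{ed}) gives
\[
\Prob\big(|v_{j+1}|\le t|\ve_j|\,\big|\,\F_j\big)\le C\sqrt t .
\]
Indeed, if the amplitude of the kick is at most $g|v_j|/2$, then $|v_{j+1}|\ge c|\ve_j|$. Otherwise the amplitude is at least $c|\ve_j|$, and the cosine must fall in an interval of length $Ct$. Taking $t=n^{-3}$ shows that, with probability tending to one, $\ln|v_j|=\ln|\ve_j|+O(\ln n)$ for all pairs and all $1\le j=O(n)$. Theorem~\ref{t1} now applies to $\ln S_j$. Altogether we have proved the following.

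\begin{theorem}\label{t2}
Let $\alpha_n\to\alpha_c$ and $\sqrt n\,h(\alpha_n)\to\beta\in\mathbb R$. Let the ensembles $\mu_n$ satisfy Eq.~(\ref{nd}), and let $0<\epsilon\le\epsilon_0$. Then, jointly with Eq.~(\ref{fclt}),
\begin{equation}
\{j/n:S_j>\epsilon\}\Rightarrow\{t:B_t=\oB_t\},\qquad
\frac1{\sqrt n}\sum_{j<nt}S_j^2\Rightarrow\kappa\oB_t .
\end{equation}
For a fixed finite ensemble, also $n^{-1/2}\ln S_{1+\lfloor nt\rfloor}\Rightarrow B_t-\oB_t$. The processes converge in law for the topology of locally uniform convergence in $t$.
\end{theorem}

The rescaled laminar phases thus converge to the gaps of $Z_B$, which are the jumps of the first passage process of $B$. Indexed by the level $\oB$, these jumps form a Poisson process \cite{bertoin} with intensity
\begin{equation}\label{levy}
\Pi_\beta(dt)=\frac1{\sigma\sqrt{2\pi}}\,t^{-3/2}e^{-\beta^2t/2\sigma^2}\,dt
\end{equation}
per unit level. For $\beta<0$, the process ends with an infinite gap at an exponentially distributed level of rate $2|\beta|/\sigma^2$. This is the onset of synchronization in the scaling limit.

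Exactly at $\alpha_c$, Eq.~(\ref{levy}) is the pure $-3/2$ law, and $n^{-1/2}\sum_{j<n}S_j^2$ converges to $\kappa\sigma$ times the modulus of a standard normal variable. Ensembles driven by the same noise share the same $B$, since $W$ does not depend on the ensemble.

\subsection{Long-time laminar distribution}\label{s4c}

A laminar distribution is usually measured by fixing $h>0$ and running the system for a very long time. We now take the limits in this order. Let $\mathcal N_T(L)$ be the number of laminar phases longer than $L$ which start before time $T$. Put $n=\lceil h^{-2}\rceil$, so that $\beta=1$ in the scaling limit.

We first check that the ensemble is seldom too contracted. Since $|X|\Psi$ and the increments of $X$ are bounded and $X\le C$, Lemma~\ref{l1} gives
\[
\E[X_{j+1}^2-X_j^2|\F_j]\le-2h|X_j|+C .
\]
Hence $\limsup_{T\to\infty}T^{-1}\sum_{j<T}\E|X_j|\le C/h$ for every pair. For $\lambda\ge1$, call a time $j$ \emph{bad} if $\mu\{|\ve_j|<e^{-\lambda\sqrt n}\}>1/2$. Markov's inequality and Fatou's lemma give
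\begin{equation}\label{bad}
\limsup_{T\to\infty}\frac1T\sum_{j<T}\Prob(j\text{ is bad})\le C/\lambda .
\end{equation}

Fix $t>0$ and an integer $U\ge1$. Let $N_j$ count the laminar phases longer than $t/h^2$ which start in $[j+Un,\,j+(U+1)n)$. This count is bounded by a constant $C_t$. Each phase is counted for $n$ values of $j$, apart from end effects, so
\begin{equation}\label{count}
\frac1T\sum_{j<T}N_j=\frac nT\,\mathcal N_T(t/h^2)+o(1)\qquad(T\to\infty).
\end{equation}

At a time $j$ which is not bad, we restart the system from the current ensemble and apply Eq.~(\ref{sets}). That equation holds along every sequence of ensembles satisfying the condition of Lemma~\ref{l3} with $\Lambda=\lambda\sqrt n$. The convergence is therefore uniform over these ensembles. Almost surely, no gap of $Z_B$ has length exactly $t$ or starts at $U$ or $U+1$, so the counts converge on the event $\oB_U>\lambda$. By the compensation formula for Poisson processes, the mean Brownian count is $\Pi_1((t,\infty))\,\E(\oB_{U+1}-\oB_U)$. Thus, at times which are not bad,
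\[
\Big|\E[N_j|\F_j]-\Pi_1((t,\infty))\,\E(\oB_{U+1}-\oB_U)\Big|\le C_t\,\Prob(\oB_U\le\lambda)+o(1),
\]
where $o(1)$ is uniform and tends to zero as $\alpha\to\alpha_c$.

As $U\to\infty$, the probability on the right tends to zero. Also $\E(\oB_{U+1}-\oB_U)\to1$, because $\oB_U-B_U$ has the law of $\max_{t'\le U}(-B_{t'})$, whose mean converges. We insert this in Eq.~(\ref{count}) and use Eq.~(\ref{bad}). Letting $T\to\infty$, $\alpha\to\alpha_c$, $U\to\infty$, and $\lambda\to\infty$, in this order, identifies the rate of laminar phases.

The time average of the size is simpler. For fixed $h>0$ and $T\to\infty$, we have $r_T^2/T\to h$ and $r_T/T\to0$. By Eq.~(\ref{W}), $\oW_T/T\to h$ in mean. We integrate Lemma~\ref{l2} over $\mu$, divide by $hT$, and use dominated convergence. The remaining error is at most $\gamma$, which can be taken arbitrarily small as $\alpha\to\alpha_c$. This completes the proof of our final result.

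\begin{theorem}\label{t3}
Fix $0<\epsilon\le\epsilon_0$ and $t>0$. As $\alpha\to\alpha_c$ through values with $h>0$,
\begin{gather}
\sup_\mu\ \limsup_{T\to\infty}\left|\frac{\E\,\mathcal N_T(t/h^2)}{h^2T}-\frac1{\sigma\sqrt{2\pi}}\int_t^\infty l^{-3/2}e^{-l/2\sigma^2}\,dl\right|\to0,\label{t3a}\\
\sup_\mu\ \limsup_{T\to\infty}\E\left|\frac1{hT}\sum_{j<T}S_j^2-\kappa\right|\to0,\label{t3b}
\end{gather}
where the suprema run over all ensembles in the strip.
\end{theorem}

The substitution $l=h^2L$ turns Eq.~(\ref{t3a}) into Eq.~(\ref{main}). As a check on the amplitude, $L$ times the rate (\ref{main}) integrates to one. Hence laminar phases on this scale fill asymptotically all the time.

\section{Summary and Discussion}\label{s5}

We have determined the on-off statistics of the RZ map near any zero of its Lyapunov exponent, for every $k>0$. The random walk relation of HKRKP, which was an approximation within a laminar phase, has been replaced by a reflected random walk with a controlled error. It is valid through the bursts and common to all pairs. From it we have obtained the exponent, cutoff, and amplitude of the laminar distribution, and the linear growth $\kappa h$ of the mean squared size.

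These laws hold for two particles, for $N$ particles, and for a continuous cloud. They hold for the size of YOC as well as for that of HKRKP, so a modified definition of the size is not needed. The reason is Eq.~(\ref{tanaka}): the reinjection itself keeps the logarithmic distances of different pairs together, and so makes them burst together.

Several limits of our results should be stated. They describe laminar lengths on the diverging scale $n$ or $h^{-2}$, and do not give the probability of each single integer length. The constants $\sigma$ and $\kappa$ are characterized by invariant measures but are not evaluated in closed form. We have not shown that $\alpha_c$ is unique. The limit of $\ln S_j$ itself is proved only for finite ensembles. In a continuous cloud, rare distant particles might control the depth of a laminar phase, although they do not change its limiting length. It would be interesting to determine this depth, and to extend the method to noninvertible systems such as the logistic ensemble of YD, for which the lower bound in Eq.~(\ref{lip}) fails.

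\end{document}
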